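# Choice-independence for Kuranishi structures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Yang's theorem says that having a common refinement is an equivalence relation on Kuranishi structures, and that each equivalence class carries a perturbation theory independent of all choices. This paper gives a short, self-contained proof. Charts are treated as germs along compact sets. Two finite covers are compared by placing every chart of one inside the overlapping charts of the other, and one extension lemma then produces all the level-1 structures. One clause of the original statement is false as printed. I give a counterexample and prove the corrected clause.

## Introduction

Moduli spaces of pseudoholomorphic curves are rarely cut out transversely. The Kuranishi structures of Fukaya and Ono [FO] describe them locally by sections of orbifold bundles whose dimensions vary from point to point. To obtain an invariant one selects finitely many charts, shrinks them and perturbs the sections. One must then show that none of these choices mattered.

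The literature treats the last step in three ways. (I) Fukaya–Oh–Ohta–Ono [FOOO2] and McDuff–Wehrheim [MW1, MW2] compare virtual classes through embeddings and cobordisms. (II) Joyce [J] places Kuranishi structures in a 2-category, whose equivalences are more flexible than embeddings. (III) Yang [Y1] compares the structures themselves, by embedding them in a common refinement. His proof, reviewed in [Y2], is the only one I know of this stronger result. It builds special metrics and connections chart by chart, and shrinks the charts at every step.

I prove the following. The terms are recalled in Sections 1, 4 and 7.

**Theorem 0.1.**

1. A Kuranishi structure with the maximality and topological matching conditions has a strongly intersecting Hausdorff good coordinate system. Every such system has a level-1 precompact shrinking (2.2, 2.3, 4.7).
2. A level-1 good coordinate system has compact invariant transverse multisectional perturbations, and their solution sets are cobordant (7.3).
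3. Every Kuranishi embedding of good coordinate systems has a concerted level-1 chart-refinement. Level-1 structures may be prescribed on both the domain and the target (4.7).
4. Tripling gives a level-1 chart-refinement of a level-1 good coordinate system. It is indexed by sets of indices, and overlapping charts have nested indices. The concerted embedding in (3) is obtained by tripling (3.1, 4.7).
5. Two Kuranishi embeddings with a common domain are chart-refined by an admissible pair of concerted level-1 embeddings. Fiber products of the target charts over charts of the domain form a good coordinate system, which completes a commutative square of Kuranishi embeddings. After a further chart-refinement, the square is level-1 and level-1 commutative (5.1).
6. Having a common refinement is an equivalence relation for Kuranishi structures, for good coordinate systems and for level-1 good coordinate systems (6.1, 6.2).
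7. Any two level-1 good coordinate systems for the same Kuranishi structure, or for equivalent ones, have a common level-1 refinement (6.1, 6.2).
8. Equivalent oriented level-1 good coordinate systems have cobordant solution sets, which can be compared on a common level-1 refinement. Hence the cobordism class depends only on the equivalence class of the oriented Kuranishi structure (7.4).

This is [Y1, Theorem 0.1], with one necessary change. The printed version of (3) only shrinks the charts, and Counterexample 8.1 shows that this is not enough. Some definitions of [Y1] also need interpretation, and Section 8 lists these points. No result of [Y1] is used.

## THE METHOD AND ITS SOURCES

Three observations shorten the proof.

First, every construction can be made with germs along compact sets. Open sets are chosen once, at the end, by an explicit formula.

Second, say that one finite cover *dominates* another if its charts contain those of the other wherever they overlap. The two covers then form a single ordered cover. Level-1 data on it can be filled in by induction on the distance between two indices, keeping whatever was prescribed on the two parts. Existence of level-1 structures, level-1 embeddings and independence of level-1 choices all become one statement.

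Third, the twisting needed for fiber products is a composition of finitely many local maps, so it needs no induction.

Level-1 structures, tripling, the fiber product charts, the need for a twisting and the covering argument of Lemma 2.2 are due to Yang. Lemma 2.3 compresses the shrinking lemma of [FOOO1]. Compact supports and thickening by the largest available chart are used in [FOOO2]. Lemma 3.1 is barycentric subdivision, and is a form of the cover reduction of [MW1]. The induction for compatible retractions goes back to Mather [M]. Related tubular data appear as bundle extension data in [FOOO2] and as combed embeddings in [X]. Perturbing within a finite dimensional family is the usual Sard argument, as in [HWZ].

## KURANISHI STRUCTURES, GOOD COORDINATE SYSTEMS AND DOMINATION

### 1. Kuranishi structures and refinements

Throughout, $X$ is a compact metrizable space.

**Definition 1.1 (charts).** A *chart* $C=(U,E,s)$ is an orbifold vector bundle $E\to U$ with corners, of constant dimension, together with a smooth section $s$. The zero set of $s$ is identified with an open subset of $X$, the *coverage*. Isotropy groups act effectively on the germs of $E$.

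An *embedding* $C\subset D$ is a bundle embedding that preserves isotropy groups, intertwines the sections and is the identity on points of $X$. It must satisfy the *tangent bundle condition*: at each zero, $ds_D$ induces an isomorphism $TU_D/TU_C\to E_D/E_C$. A *coordinate change* is an embedding of an open part of a chart.

Maps of charts preserve the corner index, and embeddings have the local form $U_C\times\{0\}\subset U_C\times\mathbb R^k$.

By effectiveness, the local lifts of an embedding are unique up to a unique group element. So commutativity up to group actions is equality of embeddings, and local embeddings that agree on overlaps glue. Local constructions below are made equivariantly in nested uniformizers.

**Definition 1.2 (Kuranishi structure).** A *Kuranishi structure* $\mathcal K$ has a chart $C_p$ with coverage $X_p\ni p$ for each $p\in X$. For $q\in X_p$ it has a coordinate change $C_q\to C_p$ defined near $q$. These satisfy the cocycle condition on common domains. Let $\sim$ be the equivalence relation they generate. We require two conditions.

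- *Maximality.* If there is a coordinate change $C_q\to C_p$, and $u\in U_q$, $u'\in U_p$ satisfy $u\sim u'$, then it is defined at $u$ and sends $u$ to $u'$.
- *Topological matching.* If $u_n\sim u_n'$, and these sequences converge in two charts to zeros $u$ and $u'$, then $u\sim u'$.

The domain of $C_q\to C_p$ contains every $x\in X_q\cap X_p$, because the chart $C_x$ relates the two zeros over $x$.

**Definition 1.3 (good coordinate system).** A *good coordinate system* $\mathcal G$ is a finite family of charts $C_\alpha$ covering $X$, with a total preorder in which charts of smaller dimension come strictly earlier. If $\beta\le\alpha$ and the coverages meet, there is a coordinate change $C_\beta\to C_\alpha$ whose domain $U_{\alpha\beta}$ contains the common zeros. The cocycle, maximality and matching conditions hold.

It is a good coordinate system *for* $\mathcal K$ if its charts are restricted from $\mathcal K$, and its coordinate changes are restricted from those of $\mathcal K$ or their inverses. It is *strongly intersecting* if any two charts containing $\sim$-related points have intersecting coverages. A precompact shrinking is *Hausdorff* if its identification space is Hausdorff in the relative topology, that is, the topology induced by gluing the closures of its charts.

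**Definition 1.4 (refinements).** An *embedding* of Kuranishi structures is a family of embeddings $C_p\subset C_p'$ commuting with the coordinate changes. It is a *chart-refinement* if these embeddings are open. We say $\mathcal K'$ *refines* $\mathcal K$ if a chart-refinement of $\mathcal K$ embeds in $\mathcal K'$.

For good coordinate systems there are two kinds of maps, both commuting with the coordinate changes.

- A *chart-refinement* $\mathcal G'\to\mathcal G$ consists of an order-preserving index map $\mu$ and open embeddings $C'_\alpha\subset C_{\mu(\alpha)}$.
- A *Kuranishi embedding* $\mathcal G\Rightarrow\tilde{\mathcal G}$ consists of embeddings $C_\alpha\subset\tilde C_\alpha$. The index sets agree, but the orders may differ.

A Kuranishi embedding is *concerted* if any two overlapping charts are comparable in the same direction in both orders. A pair with a common domain is *admissible* if this holds for all three orders. A *chart-refinement of a Kuranishi embedding* is a Kuranishi embedding between chart-refinements of its domain and target, composed from the original embeddings and coordinate changes.

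We say $\mathcal G'$ *refines* $\mathcal G$ if there is a diagram
$$\mathcal G\leftarrow\mathcal G''\Rightarrow\mathcal G'''\to\mathcal G'$$
whose outer arrows are chart-refinements. Two objects are *equivalent* if they have a common refinement.

### 2. Obtaining a Hausdorff good coordinate system

**Definition 2.1 (system).** A *system* consists of:

- a finite totally ordered index set;
- compact *supports* $K_\alpha\subset X$ whose interiors cover $X$;
- a germ of a chart $C_\alpha$ along each $K_\alpha$;
- for $\beta<\alpha$, a germ of an embedding $C_\beta\subset C_\alpha$ along $K_\alpha\cap K_\beta$.

The cocycle condition must hold along triple intersections. A chart is *present* at the points of its support.

The charts present at a point form a chain. A good coordinate system gives a system once we choose supports inside its coverages and refine its preorder to an order. A system is *for* $\mathcal K$ if its data are germs of charts of $\mathcal K$, of coordinate changes of $\mathcal K$, or of their inverses.

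We use three elementary facts freely.

- Germs of maps along two compact sets glue if they agree along the intersection.
- Finitely many germs, and identities among them, persist on slightly larger supports $L_\alpha$ with $K_\alpha\subset\operatorname{int}L_\alpha$. We can create no new intersections of supports in doing so. We call this *enlarging the supports*.
- Sorting the indices by dimension, and keeping the old order within each dimension, does not change the order of overlapping charts.

**Lemma 2.2 (fine systems).** *Let $\mathcal K$ be a Kuranishi structure, and prescribe a neighborhood $O_p\subset X$ of each $p$. There is a system for $\mathcal K$, indexed by points, with $p\in K_p\subset O_p$.*

*Proof.* Fix a metric. Choose $\delta_p>0$ so that the closed $2\delta_p$-ball about $p$ lies in $O_p\cap X_p$, and let $K_p$ be the closed $\delta_p$-ball. Select finitely many of these whose interiors cover $X$, and order them by radius. If $q<p$ and $K_q$ meets $K_p$, then $q\in X_p$. So $C_q\to C_p$ exists, and its domain contains $K_q\cap K_p$. ∎

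**Lemma 2.3 (gluing).** *For a system, let $N_\alpha\subset U_\alpha$ be sufficiently small compact neighborhoods of the supports.*

*(a) The embeddings glue the $N_\alpha$ into a compact Hausdorff space, in which $N_\alpha$ meets $N_\beta$ only if $K_\alpha$ meets $K_\beta$. Precompact open neighborhoods of the $K_\alpha$ in $\operatorname{int}N_\alpha$ form a strongly intersecting Hausdorff good coordinate system, with the full overlaps as domains.*

*(b) If some of the charts come from a Kuranishi structure or a good coordinate system, their points are glued exactly when they are $\sim$-related there.*

*Proof.* For $\beta<\alpha$, represent the embedding on a compact neighborhood $D_{\alpha\beta}\subset U_\beta$ of $K_\alpha\cap K_\beta$, taken empty if that intersection is empty. These maps define a closed, reflexive and symmetric relation $R$.

Consider three compact sets of tuples of points of the $N_\alpha$: the $R$-related pairs, the pairs of zeros over one point of $X$, and the chains $u\,R\,u'\,R\,u''$. As the $N_\alpha$ decrease to the supports, these tuples accumulate only at single points of $X$ lying in all the supports involved. Near such a point the charts are nested in the largest one, and $R$ is equality there. Hence, for small $N_\alpha$:

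- $R$ is transitive and the cocycle condition holds;
- common zeros are related;
- related pairs lie over the interior of $D_{\alpha\beta}$, so overlaps are open in the smaller chart.

A quotient of a compact Hausdorff space by a closed equivalence relation is Hausdorff. Maximality holds by construction, and matching holds because limits are unique. This proves (a).

If (b) fails for arbitrarily small neighborhoods, there are points $u_n\sim u_n'$, not $R$-related, converging to points of $K_\beta$ and $K_\alpha$. By matching, the two limits are the same point of $X$. So $u_n\in D_{\alpha\beta}$ for large $n$, and maximality gives $u_n\,R\,u_n'$, a contradiction. ∎

### 3. Tripling and domination

**Lemma 3.1 (tripling).** *Let compact sets $K_\alpha\subset\operatorname{int}L_\alpha$, $\alpha\in S$, cover $X$, with $S$ finite. There are compact sets $Z_T$, indexed by the nonempty $T\subset S$, whose interiors cover $X$ and which satisfy:*

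*(a) if $Z_T$ meets $Z_{T'}$, then $T\subset T'$ or $T'\subset T$;*

*(b) if $x\in Z_T$, then $\{\alpha:x\in K_\alpha\}\subset T\subset\{\alpha:x\in\operatorname{int}L_\alpha\}$.*

*Proof.* Choose continuous $f_\alpha:X\to[0,1]$ equal to $1$ on $K_\alpha$ and to $0$ outside $L_\alpha$. With $\max\emptyset=0$, put
$$Z_T=\Big\{\min_{\alpha\in T}f_\alpha\ \ge\ \max_{\alpha\notin T}f_\alpha+\tfrac1{|S|+1}\Big\}.$$
Properties (a) and (b) are immediate. At any point, list the values $f_\alpha$ in decreasing order and append $0$. The list starts at $1$, so it has a gap of length at least $1/|S|$. The point is interior to $Z_T$ for the set $T$ of indices above that gap. ∎

Apply this to a system $\mathcal A$ with charts $A_\alpha$ and enlarged supports, and discard the empty $Z_T$. The *tripling* $\mathcal A^+$ has the chart $A_{\max T}$ along $Z_T$. It is ordered by $\max T$, with ties broken compatibly with inclusion. The *lower tripling* $\mathcal A^-$ has the chart $A_{\min T}$ and is ordered by $\min T$. Small representatives of either are chart-refinements of any good coordinate system that gives $\mathcal A$.

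For several systems, apply the lemma to the disjoint union of their index sets. By (b), $T$ has a nonempty part $T_i$ in each. Taking the chart with index $\max T_i$ in the $i$th system gives the *joint tripling*. On overlaps all its orders are given by inclusion.

**Definition 3.2 (domination).** We write $\mathcal A\prec\mathcal B$ if we are given germs of embeddings $A_a\subset B_b$ along all $K_a\cap K_b$ which make the disjoint union, with $\mathcal A$ placed first, into a system. This system is the *join* $\mathcal A*\mathcal B$.

**Lemma 3.3.**

*(a) $\mathcal A^-\prec\mathcal A\prec\mathcal A^+$.*

*(b) Domination is transitive.*

*(c) Suppose there is a chart-refinement or a Kuranishi embedding from $\mathcal G$ to $\mathcal G'$. Given any systems of $\mathcal G$ and of $\mathcal G'$, some tripling of $\mathcal G'$ dominates both.*

*(d) Suppose $\mathcal K$ embeds in finitely many Kuranishi structures, and a system is given for each. Then they all dominate one system for $\mathcal K$.*

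*Proof.* (a) If $K_a$ meets $Z_T$, then $a\in T$, so $\min T\le a\le\max T$.

(b) Let $\mathcal A\prec\mathcal B\prec\mathcal C$. At a point of $K_a\cap K_c$, compose through any chart of $\mathcal B$ that is present. By the cocycle conditions, the composite does not depend on that chart. So these germs glue and satisfy the cocycle condition. The result is a local embedding which is injective on $K_a\cap K_c$, hence an embedding near that set.

(c) Let $\mu$ be the index map. Add each $K_\alpha$ to the support of $C'_{\mu(\alpha)}$, and then triple. If $K_\alpha$ meets $Z_T$, then $\mu(\alpha)\in T$, and we use $C_\alpha\subset C'_{\mu(\alpha)}\subset C'_{\max T}$. These embeddings are compatible because the original ones commute with coordinate changes. The given system of $\mathcal G'$ is dominated as in (a).

(d) In Lemma 2.2, let $O_p$ miss every given support that does not contain $p$. If $K_p$ meets a given support $K_\beta$, then $p\in K_\beta$. So the composite $C_p\subset C'_p\to C'_\beta$ is defined along $K_p\cap K_\beta$. Compatibility follows from the cocycle conditions and the commutativity of the embedding. ∎

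## LEVEL-1 STRUCTURES, CHOICE-INDEPENDENCE AND PERTURBATION THEORY

### 4. The level-1 structure

#### Definitions

**Definition 4.1 (level-1 germ).** A *level-1 germ* for $C\subset D$, along a compact subset of $X$, is a pair $\lambda=(r,F)$.

- $r:E_D\to E_C$ is a fiberwise linear map equal to the identity on $C$. It covers a map $U_D\to U_C$, also written $r$.
- $F\subset E_D$ is a subbundle that restricts to $E_C$ over $U_C$.

The germ is *exact* if $r\circ s_D=s_C\circ r$. For $B\subset C\subset D$ there is an associative composition
$$\lambda_{DC}\lambda_{CB}=\big(r_{CB}\circ r_{DC},\ F_{DC}\cap r_{DC}^{-1}F_{CB}\big).$$

A germ $\lambda_{DB}$ *restricts to $C$* if $F_{DB}\subset E_C$ over $U_C$. Write $\lambda_{CB}$ for the restriction. We then call $\lambda_{DC}=(r,F)$ a germ *over $B$* if $\lambda_{DC}\lambda_{CB}=\lambda_{DB}$. Equivalently,
$$r_{DB}\circ r=r_{DB},\qquad F_{DB}\subset F,\qquad r(F_{DB})\subset F_{DB}.\tag{4.1}$$

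A *level-1 structure* on a system consists of germs $\lambda_{\alpha\beta}$ along $K_\alpha\cap K_\beta$, for $\beta<\alpha$, with $\lambda_{\alpha\gamma}=\lambda_{\alpha\beta}\lambda_{\beta\gamma}$ along triple intersections.

In Yang's notation, $\pi$ is the base map of $r$, $\tilde E=F$, $\tilde\pi=r|_F$, and $\hat\pi$ is the projection onto $F$ along $\ker r$. A level-1 structure passes to all triplings.

**Definition 4.2 (level-1 good coordinate system).** This is a strongly intersecting Hausdorff precompact shrinking in which each coordinate change has level-1 data on a tube $r_{\alpha\beta}:W_{\alpha\beta}\to U_{\alpha\beta}$, with $W_{\alpha\beta}$ open in $U_\alpha$. The sets $U_\alpha$, $U_{\alpha\beta}$ and the coverages are the interiors of their closures, and:

- **(T1)** Modulo $F_{\alpha\beta}$, the section $s_\alpha$ is transverse on $W_{\alpha\beta}$, with zero set $U_{\alpha\beta}$.
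- **(T2)** The tube is fiberwise diffeomorphic to a vector bundle. It is the restriction of such a tube $\hat W$ over a neighborhood of $\overline{U_{\alpha\beta}}$, and $U_\alpha\cap\hat W$ is a union of fibers. Its closure lies in a wider embedded tube.
- **(T3)** Over $U_{\alpha\gamma}\cap U_{\beta\gamma}$ we have $W_{\alpha\gamma}=r_{\alpha\beta}^{-1}(W_{\beta\gamma})$ and $\lambda_{\alpha\gamma}=\lambda_{\alpha\beta}\lambda_{\beta\gamma}$.

In a *level-1 Kuranishi embedding*, each chart embedding has level-1 data satisfying (T1) and (T2), with the whole target chart as its tube. The two composites around each square must agree. In a *level-1 chart-refinement*, the level-1 data are restrictions of the original data. A *level-1 refinement* is a refinement made of such maps.

#### Extending level-1 germs

**Lemma 4.3 (standard model).** *The following hold at each point of $X$.*

*(a) A chain $C_0\subset\dots\subset C_m$ with compatible level-1 germs has equivariant coordinates and trivializations*
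$$U_i=U_0\times N_1\times\dots\times N_i,\qquad E_i=E_0\oplus N_1\oplus\dots\oplus N_i,$$
*in which every retraction is the projection and every $F$ is the coordinate subbundle. In the exact case, $s_i(u,v_1,\dots,v_i)=(s_0(u),v_1,\dots,v_i)$.*

*(b) Every embedding $C\subset D$ has an exact level-1 germ.*

*(c) If $\lambda_{DB}$ restricts to $C$, then $C\subset D$ has a level-1 germ over $B$, which is exact if $\lambda_{DB}$ is.*

*Proof.* (a) Given $(r,F)$ for $C\subset D$, we have $E_D=F\oplus\ker r$ and $F\cong r^*E_C$. Trivialize $\ker r$ with fiber $N$, and let $v$ be the $N$-component of $s_D$. It vanishes on $U_C$, and the tangent bundle condition says that $(r,v)$ is a coordinate system. Repeat this up the chain.

(b) Take any $(r,F)$ from a local product decomposition, and use the coordinates $(c,v)$ of (a). Hadamard's lemma gives $s_D=(s_C(c)+A(c,v)v,\ v)$, and averaging makes $A$ equivariant. Replace the bundle map by $(e,w)\mapsto e-Aw$.

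(c) Carry out (a) for $B\subset D$, choosing the trivialization $\ker r_{DB}=N_1\oplus N_2$ so that $E_C=E_B\oplus N_1$ over $U_C$. Then $v_2$ vanishes on $U_C$, so $U_C=\{v_2=0\}$ by dimension. Let $r$ forget $N_2$, and take $F=E_B\oplus N_1$. ∎

**Lemma 4.4 (extension).** *Let $C\subset D$ be an embedding along a compact set $K$. A level-1 germ along a compact subset $A\subset K$, possibly empty, extends to $K$. The same holds for exact germs, and for germs over $B$, exact or not.*

*Proof.* Cover $K$ by finitely many small compact sets and extend over them one at a time. By Lemma 4.3, we may therefore assume that $K$ lies in one standard model $U_D=U_C\times N$, whose standard germ is of the required kind. In the case over $B$, use the model of the chain $B\subset C\subset D$.

Let $(r_1,F_1)$ be the given germ. Choose an invariant function $\chi$ on $U_C$, equal to $1$ near $A$, with compact support in the domain of that germ. Define a bundle map $\rho:D\to D$ by
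$$\rho(c,v)=(c,\chi(c)v),\qquad \rho(e,w)=(e,\chi(c)w).$$
Set $r=r_1\circ\rho$ near the support of $\chi$, and $r=\rho$ where $\chi=0$. These agree on the overlap, since $\rho$ maps into $C$ there. Write $F_1$ as the graph of $\ell:E_C\to N$, and let $F$ be the graph of $\chi\ell$.

Then $(r,F)$ extends the given germ. In the exact case $\rho$ intertwines the sections, so $r$ is exact. In the case over $B$, the map $\rho$ preserves $r_{DB}$ and $F_{DB}$, and $\ell$ vanishes on $F_{DB}$. So (4.1) is preserved. ∎

**Proposition 4.5 (filling in).** *Let $\mathcal S$ be a system.*

*(a) Level-1 structures given on disjoint intervals of its index set extend to a level-1 structure on $\mathcal S$. If they are exact, the extension can be taken exact. In particular, every system has an exact level-1 structure.*

*(b) Let $\mathcal B\prec\mathcal S$, where $\mathcal B$ has a level-1 structure. Suppose germs $\lambda_{\alpha a}$ are given for all $B_a\subset C_\alpha$. Assume that $\lambda_{\alpha a}=\lambda_{\alpha a'}\lambda_{a'a}$ for $a<a'$, and that $\lambda_{\alpha a}$ restricts to $\lambda_{\beta a}$ for $\beta<\alpha$. If the germs given in (a) are over every $B_a$ present, the extension can be chosen with the same property.*

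*Proof.* Number the indices consecutively. We define the missing $\lambda_{\alpha\beta}$ by induction on $\alpha-\beta$.

For $\beta<\gamma<\alpha$, set $\lambda_{\alpha\beta}=\lambda_{\alpha\gamma}\lambda_{\gamma\beta}$ along $K_\alpha\cap K_\gamma\cap K_\beta$. The prescriptions for $\gamma<\gamma'$ agree where both apply, since both equal $\lambda_{\alpha\gamma'}\lambda_{\gamma'\gamma}\lambda_{\gamma\beta}$. Glue them and extend by Lemma 4.4. A given pair needs no check, because its whole interval is given. This proves (a).

In (b), the prescribed composites are over every $B_a$ present. Extend them over the sets $K_\alpha\cap K_\beta\cap K_a$ in decreasing order of $a$, each time as a germ over $B_a$. This is allowed because a germ over $B_{a'}$ is also over $B_a$ when $a<a'$. ∎

#### From germs to tubes

**Proposition 4.6.** *A system with a level-1 structure is represented by a level-1 good coordinate system whose charts are arbitrarily small neighborhoods of the supports. If $\beta<\alpha$ have the same support, then $U_{\alpha\beta}=U_\beta$ and $W_{\alpha\beta}=U_\alpha$. Two joins with the same first part can be represented with the same charts and tubes on that part.*

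*Proof.* Enlarge the supports to $L_\alpha$, and apply Lemma 2.3 to obtain neighborhoods $N_\alpha$ of the $L_\alpha$.

*Step 1. Defining functions.* At each $x\in X$, take a standard model of the chain of charts with $x\in L_\alpha$. Give its blocks invariant Euclidean norms, and put $v_0=s_0(u)$. Choose an invariant bump function $\omega(u)\ge0$, positive at $x$. Make its support in $X$ so small that it lies in the model, misses each $L_\alpha$ not containing $x$, and lies in $\operatorname{int}L_\alpha$ if it meets $K_\alpha$.

Extended by zero, $\omega$ and the functions $h=\omega|v_i|$, $i\ge0$, are compatible germs of functions on all the charts. Select finitely many models so that the $\omega$'s have positive sum on $X$. Let $\varrho$ be the maximum of all the resulting functions $h$. It vanishes exactly on the zero sets. Let $f_\alpha$ be the sum of those $\omega$ whose support meets $K_\alpha$.

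Near $L_\beta$, write $r_\beta$ for the retraction onto $C_\beta$. It is a coordinate projection in every model that contributes there. So each $\omega$ is $r_\beta$-invariant, and each $h$ is either $r_\beta$-invariant or zero on $U_\beta$. Let $\varrho_\beta$ be the maximum of the functions $h$ of the second kind. Then
$$f_\alpha\circ r_\beta=f_\alpha,\qquad \varrho=\max(\varrho\circ r_\beta,\ \varrho_\beta).\tag{4.2}$$

*Step 2. The sets $\{\varrho_\beta<\epsilon\}$ are tubes.* Near $L_\alpha\cap L_\beta$, a fiberwise exponential map identifies $r_\beta$ with a vector bundle projection. Let $w$ be the fiber variable. The blocks after $\beta$ are fiber coordinates in each model, so $|w|\le C\varrho_\beta$ for a constant $C$. For $h$ of the second kind, $h^2$ is smooth and
$$w\cdot\partial_w h^2=2h^2+O(|w|^3).$$
The right side is positive where $h=\varrho_\beta$ and $w\ne0$ is small. So $\varrho_\beta$ increases strictly along rays, and $\{\varrho_\beta<\epsilon\}$ is fiberwise star-shaped for small $\epsilon$.

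Put $g=\prod(\epsilon^2-h^2)^{-1}$, the product being over the functions of the second kind. The integral of $g$ along each ray diverges at the boundary. Hence $w\mapsto w\int_0^1g(tw)\,dt$ is a fiberwise diffeomorphism from $\{\varrho_\beta<\epsilon\}$ onto the whole bundle.

*Step 3. The open sets.* Choose $c>0$ with $f_\alpha>c$ on $K_\alpha$ for all $\alpha$, and then choose $\epsilon$ small. Take as the new charts and tubes
$$U_\alpha=\{u\in N_\alpha:f_\alpha(u)>c,\ \varrho(u)<\epsilon\},\qquad W_{\alpha\beta}=U_\alpha\cap\{f_\beta>c\}.$$
As $\epsilon\to0$, these sets and their overlaps shrink into the corresponding intersections of the sets $\operatorname{int}L_\alpha$. So all germs, and all identities between germs, are valid on them. In particular, $U_{\alpha\beta}=U_\beta\cap\{f_\alpha>c\}$.

By (4.2), $W_{\alpha\beta}$ is the tube $\{\varrho_\beta<\epsilon\}$ over $U_{\alpha\beta}$. Step 2 and (4.2) give (T2), with $\{\varrho_\beta<2\epsilon\}$ as the wider tube. Both sets in (T3) equal $U_\alpha\cap\{f_\beta>c,\ f_\gamma>c\}$. Condition (T1) is visible in the standard model.

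A continuous function on a second countable space has only countably many local extreme values. Choose $c$ and $\epsilon$ to avoid those of the $f_\alpha$ and $\varrho$, on each chart and on $X$. Then the charts, domains and coverages are the interiors of their closures.

Equal supports give equal functions $f_\alpha$, which proves the second assertion. For the third, use the same bump functions, the same constants and the same models on the common first part. ∎

**Theorem 4.7.** *Let $\mathcal A^0\prec\dots\prec\mathcal A^k$, with a level-1 structure on the join. The joint tripling is represented by concerted level-1 Kuranishi embeddings between level-1 chart-refinements of the $\mathcal A^i$. Moreover, items (1), (3) and (4) of Theorem 0.1 hold.*

*Proof.* The tripled systems again form a join with a level-1 structure, and their charts with index $T$ have the same support. Apply Proposition 4.6 to this join. The embeddings are concerted because the orders agree on overlaps. The two composites around a square agree because both equal the germ between its smallest and largest charts.

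For (1), Lemmas 2.2 and 2.3 give the good coordinate system. By Lemma 2.3(b), its identifications are exactly those of $\mathcal K$. Propositions 4.5(a) and 4.6 give the level-1 shrinking. We keep the base points and the pattern of overlaps by including the base points, and a point of each overlap, in the supports.

For (3), Lemma 3.3(c) gives $\mathcal A\prec\mathcal B$, where $\mathcal A$ is a system of the domain and $\mathcal B$ is a tripling of the target. Prescribed level-1 structures pass to $\mathcal A$ and $\mathcal B$. They extend to the join by Proposition 4.5(a), and the first assertion applies. Item (4) follows from this construction, the case $k=0$ and Lemma 3.1(a). ∎

### 5. Fiber products

**Theorem 5.1.** *If $\mathcal A\prec\mathcal H^1$ and $\mathcal A\prec\mathcal H^2$, then there is a system $\mathcal P$ of fiber product charts that dominates both $\mathcal H^1$ and $\mathcal H^2$. Moreover, item (5) of Theorem 0.1 holds.*

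*Proof.* By Lemma 3.3(c), a pair of Kuranishi embeddings as in item (5) gives such a pair of dominations, with $\mathcal H^i$ a tripling of the $i$th target. We prove both assertions together.

*Step 1. The charts.* Choose an exact level-1 structure on $\mathcal A$, and extend it to an exact one on each join $\mathcal A*\mathcal H^i$. Enlarge the supports and take the joint tripling, writing $T=T_0\sqcup T_1\sqcup T_2$. Along $Z_T$ put
$$B_T=A_{\min T_0},\qquad A_T=A_{\max T_0},\qquad H^i_T=H^i_{\max T_i}.$$
By Proposition 4.6 and the proof of Theorem 4.7, the embeddings $A_T\subset H_T^i$ give an admissible pair of concerted level-1 Kuranishi embeddings.

Let $p^i:H^i_T\to B_T$ be the retractions, and set
$$P_T=H^1_T\times_{B_T}H^2_T,$$
for both bases and bundles. By exactness, $(s^1,s^2)$ is a section. The base is the pullback of the tube $H_T^2\to B_T$ under $p^1$. In standard models it is $U_{B_T}\times N^1\times N^2$, with section $(s,v^1,v^2)$. So $P_T$ is a chart along $Z_T$.

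If $T\subset T'$, then $B_{T'}\subset B_T$ and $H^i_T\subset H^i_{T'}$, so $P_T\subset P_{T'}$. In standard models this inclusion is the identity on $B_{T'}$ times an injective linear map on the remaining blocks, the same in base and fiber. So it is an embedding. Being inclusions, these maps satisfy the cocycle condition, and they define a system $\mathcal P$.

*Step 2. The twisting.* Work in $\mathcal A*\mathcal H^1$ with its enlarged supports. For each $x\in X$, choose an index $a$ of $\mathcal A$ with $x\in\operatorname{int}K_a$, using the original support. Take a standard model at $x$, and an invariant bump function $\chi$ equal to $1$ near $x$. Make its support in $X$ lie in $K_a$ and miss the enlarged supports not containing $x$.

Let $\rho_x$ multiply all blocks after $a$ by $1-\chi$, in both base and fiber, and extend it by the identity. It maps every chart to itself, commutes with the embeddings, intertwines the sections and fixes $X$. Near $x$ it takes values in $A_a$.

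Let $\theta^1$ be a composition of finitely many $\rho_x$, chosen so that every point of $X$ has a neighborhood on which one of the bump functions equals $1$. Near a point of $Z_T$, every factor other than the identity has $a\in T_0$, by Lemma 3.1(b). Two properties follow along $Z_T$.

- (i) The map $\theta^1$ sends $H^1_T$ into $A_T$. Indeed, one factor does so, and all the factors preserve $A_T$.
- (ii) Suppose $a'\le\min T_0$ and $A_{a'}$ is present, for the enlarged supports. Then $\theta^1$ is the identity on $A_{a'}$, and it preserves the retraction and the subbundle belonging to $A_{a'}$. Indeed, each factor does so.

Define $\theta^2$ in the same way.

*Step 3. The square.* Since $A_T\subset H^2_T$, properties (i) and (ii) show that $u\mapsto(u,\theta^1u)$ maps $H^1_T$ into $P_T$. This map is a section of the first projection, and it intertwines the Kuranishi sections.

In a standard model it is the graph of a map $g$ into $N^2$. Modulo its image bundle, the section of $P_T$ is $v^2-g(u)$. So the tangent bundle condition holds. Likewise, $v\mapsto(\theta^2v,v)$ embeds $H^2_T$ in $P_T$.

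These embeddings commute with the coordinate changes, and by (ii) both restrict to the diagonal on $B_T$. Let $\mathcal B$ and $\mathcal H^i_*$ be the systems with charts $B_T$ and $H_T^i$. Choose small representatives, first for $\mathcal P$, then for the $\mathcal H_*^i$, and last for $\mathcal B$. We obtain the commutative fiber product square of Kuranishi embeddings
$$\begin{array}{ccc}\mathcal H^1_*&\Rightarrow&\mathcal P\\ \Uparrow&&\Uparrow\\ \mathcal B&\Rightarrow&\mathcal H^2_*.\end{array}$$

If the original support of $H^i_b$ meets $Z_T$, then $b\in T_i$, so $H^i_b\subset H^i_T\subset P_T$. Thus $\mathcal H^i\prec\mathcal P$, which is the first assertion.

*Step 4. Making the square level-1.* Passing to lower triplings gives
$$\mathcal B^-\prec(\mathcal H^i_*)^-\prec\mathcal P.$$
The first two systems, and their join, inherit level-1 structures from Step 1.

A chart $A_a$ of $\mathcal B^-$ present at a point of $Z_T$ has $a\le\min T_0$. Let $(r^i,F^i)$ be the germ for $A_a\subset H^i_T$. Define a germ for $A_a\subset P_T$ by
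$$r(u,v)=r^1(u)=r^2(v),\qquad F=\{(e^1,e^2)\in E_{P_T}:e^i\in F^i\}.$$
These germs are compatible with the level-1 structure of $\mathcal B^-$. They restrict to one another under $P_T\subset P_{T'}$. By (i) and (ii), they restrict to $(r^i,F^i)$ on the embedded $H^i_T$.

Now apply Proposition 4.5(b) twice, over $\mathcal B^-$. First extend the structure on $(\mathcal H^1_*)^-$ to $(\mathcal H^1_*)^-*\mathcal P$. Then extend the structure on $(\mathcal H^2_*)^-$, together with the one just obtained on $\mathcal P$, to $(\mathcal H^2_*)^-*\mathcal P$.

Both routes from $\mathcal B^-$ to $\mathcal P$ now have the composite $(r,F)$. Take one joint tripling of the four systems, and apply Proposition 4.6 to each route as in Theorem 4.7. This gives the level-1 commutative square. ∎

### 6. The equivalences are equivalence relations

Write $\mathcal A\approx\mathcal A'$ if some system dominates both. By Lemma 3.3(a) and (b), this relation is reflexive and contains $\prec$. It is clearly symmetric.

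It is also transitive. Suppose $\mathcal H^1$ dominates $\mathcal A^1$ and $\mathcal A$, while $\mathcal H^2$ dominates $\mathcal A$ and $\mathcal A^2$. Then the system $\mathcal P$ of Theorem 5.1 dominates $\mathcal A^1$ and $\mathcal A^2$.

By Lemma 3.3(c) and (d), applied to identity maps, all systems of one good coordinate system lie in a single class. So do all systems for one Kuranishi structure.

**Theorem 6.1.** *For good coordinate systems $\mathcal G^1$ and $\mathcal G^2$, the following are equivalent.*

*(a) They have a common refinement.*

*(b) Their systems satisfy $\mathcal A^1\approx\mathcal A^2$.*

*(c) Any level-1 shrinkings of them have a common level-1 refinement.*

*Proof.* Lemma 3.3(c), applied to each arrow of the refinements, shows that (a) implies (b).

Assume (b). Take $\mathcal A^i$ to be systems of the given level-1 shrinkings, and let $\mathcal P$ dominate both. Choose a level-1 structure on $\mathcal P$, and represent it by a level-1 good coordinate system $\mathcal G_P$. By Proposition 4.5(a), the structures on $\mathcal A^i$ and $\mathcal P$ extend to $\mathcal A^i*\mathcal P$. Theorem 4.7 then embeds a level-1 chart-refinement of the $i$th shrinking in a level-1 chart-refinement of $\mathcal G_P$. This is (c).

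Finally, (c) implies (a), because level-1 shrinkings exist by Propositions 4.5 and 4.6. ∎

**Theorem 6.2.** *Kuranishi structures $\mathcal K^1$ and $\mathcal K^2$ have a common refinement if and only if their systems satisfy $\mathcal A^1\approx\mathcal A^2$. Consequently, items (6) and (7) of Theorem 0.1 hold.*

*Proof.* By Lemma 3.3(d), an embedding of Kuranishi structures does not change the class of their systems. This gives one direction.

Conversely, let $\mathcal P$, with charts $P_\beta$, dominate $\mathcal A^1$ and $\mathcal A^2$. Glue it by Lemma 2.3. For $p\in X$, let $P_{\beta(p)}$ be the largest chart present at $p$. Restrict it to a neighborhood of $p$ whose coverage misses the supports not containing $p$.

If $q$ lies in this coverage, then $\beta(q)\le\beta(p)$. So the restricted charts, with their full overlaps as domains, form a Kuranishi structure $\mathcal K_P$. Maximality and matching hold because all its charts lie in one Hausdorff space, and two zeros over a point are related through the chart at that point.

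Now glue $\mathcal A^i*\mathcal P$ by Lemma 2.3, using charts of $\mathcal P$ inside those already chosen. For each $p$, choose a chart $A_{a(p)}$ of $\mathcal A^i$ present at $p$. Shrink the chart $C_p$ of $\mathcal K^i$ until the composite
$$C_p\to A_{a(p)}\to P_{\beta(p)}$$
is defined everywhere and lands in the chart of $\mathcal K_P$ at $p$. With restricted coordinate changes, the shrunken charts form a chart-refinement of $\mathcal K^i$.

Let $u$ lie in the domain of a restricted coordinate change $C_q\to C_p$. Its images in $A_{a(q)}$ and $A_{a(p)}$ are $\sim$-related, hence glued, by Lemma 2.3(b). By maximality and the cocycle condition of $\mathcal K^i$, the two embeddings of $C_q$ near $u$ differ by the coordinate change between these two charts. The cocycle condition of the glued join then shows that the composites above commute with $C_q\to C_p$. So $\mathcal K_P$ refines $\mathcal K^i$.

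Each notion of equivalence in item (6) has now been identified with $\approx$. Item (7) follows from Theorem 6.1(c). ∎

### 7. Perturbation and the independence of all choices

A *multisection* is given on each local uniformizer by a finite, equally weighted list of smooth branches, permuted by the isotropy group. Repeating the list does not change it. The branches of a sum are all the sums of branches. A multisection is *transverse* if every branch is transverse on every corner stratum.

The zero set of a transverse multisection is a weighted branched orbifold with corners. An orientation of a chart, that is, of $TU\oplus E^*$, orients it. Orientations are compared across embeddings by the tangent bundle condition.

**Definition 7.1 (perturbation).** Let $\mathcal G$ be a level-1 good coordinate system. Choose compact sets $N_\alpha\subset U_\alpha$ whose interiors cover $X$. In the identification space put
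$$\bar M=\bigcup N_\alpha,\qquad M^\circ=\bigcup\operatorname{int}N_\alpha,$$
with interiors taken in the charts.

A family $\tau$ of multisections $\tau_\alpha$, defined near the $N_\alpha$, is *adapted* if the following holds near each $N_\alpha\cap N_\beta$ with $\beta<\alpha$: the multisection $\tau_\alpha$ restricts to $\tau_\beta$, and its branches lie in $F_{\alpha\beta}$.

It is a *perturbation* if moreover $s+\tau$ is transverse, and the zeros in $\bar M$ of $s+t\tau$ lie in $M^\circ$ for all $0\le t\le1$. Its *solution set* is the zero set of $s+\tau$ in $\bar M$.

Multisections lifted along the level-1 data, as in [Y1], are adapted.

**Lemma 7.2.** *Let $\tau_b$ be a linear combination of finitely many adapted families, with coefficients depending smoothly on a parameter $b$ in a compact set.*

*(a) Near a point of $\operatorname{int}N_\alpha$, the zero set of $s+\tau_b$ in $\bar M$ equals its zero set in $U_\alpha$. Transversality at a point does not depend on which $N_\alpha$ containing it is used.*

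*(b) For any $N'_\alpha\subset N_\alpha$, the condition that all zeros lie in $\bigcup\operatorname{int}N_\alpha'$ is open in $b$.*

*(c) There are adapted families $\sigma_a$, $a\in\mathbb R^n$, with branches linear in $a$, such that for each $b$ the section $s+\tau_b+\sigma_a$ is transverse as a function of $(z,a)$ along $a=0$.*

*Proof.* For $z\in\bar M$, let $z^-$ and $z^+$ be the least and greatest indices with $z\in N_\alpha$. A neighborhood of $z$ in $\bar M$ lies in $U_{z^+}$. Put $F_{\alpha\alpha}=E_\alpha$.

If $z\in N_\alpha$, then near $z$ every branch of $s+\tau_b$ equals $s$ modulo $F_{\alpha z^-}$. By (T1), all nearby zeros lie in $U_{z^-}$, and transversality in $U_\alpha$ is equivalent to transversality in $U_{z^-}$. This proves (a).

The set of pairs $(z,b)$ with $z$ a zero of $s+\tau_b$ is compact. By the preceding paragraph, those pairs with $z\in\bigcup\operatorname{int}N_\alpha'$ form an open subset of it. The complement is compact and has a closed projection to the parameter set. This proves (b).

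For (c), take a local frame $(e_j)$ of $F_{z^+z^-}$ in a uniformizer at $z$. Take an invariant bump function $\chi$, positive at $z$, supported where the preceding paragraphs apply and away from every $N_\gamma$ not containing $z$. The translates of $\chi\sum a_je_j$ under the isotropy group form a multisection. By (T3), it restricts to the smaller charts at $z$, and its extension by zero is adapted.

Let $\sigma_a$ be the sum of finitely many of these, with independent parameters, such that the sets $\{\chi>0\}$ cover $\bar M$. At a zero where $\chi>0$, the $a$-derivatives of each branch span $F_{\alpha z^-}$. By (T1), the derivatives along the corner stratum span the quotient. ∎

**Theorem 7.3.** *Perturbations exist. Their solution sets are compact weighted branched orbifolds with corners, oriented if $\mathcal G$ is, and any two are cobordant.*

*Suppose $(\mathcal G',N')$ is obtained from $(\mathcal G,N)$ by shrinking or dropping charts, with $N'_\alpha\subset N_\alpha$. Then some perturbation of $(\mathcal G,N)$ restricts to a perturbation of $(\mathcal G',N')$ with the same solution set.*

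*Proof.* Apply Lemma 7.2(c) with $\tau_b=0$. By compactness, transversality in $(z,a)$ persists for small $a$. Sard's theorem, applied to each branch and stratum, shows that $s+\sigma_a$ is transverse for generic small $a$.

By Lemma 7.2(b), the zeros of $s+t\sigma_a=s+\sigma_{ta}$ lie in $\bigcup\operatorname{int}N'_\alpha$ for small $a$. This proves existence and the last assertion. A solution set is closed in $\bar M$, hence compact, and Lemma 7.2(a) gives its local structure.

Let $\tau^0$ and $\tau^1$ be perturbations. Put $\tau_t=\kappa_0(t)\tau^0+\kappa_1(t)\tau^1$, where the $\kappa_i:[0,1]\to[0,1]$ are smooth, have disjoint supports, and $\kappa_i=1$ near $t=i$. All zeros of $s+\tau_t$ lie in $M^\circ$.

Choose $\sigma_a$ for this family, and consider
$$s+\tau_t+t(1-t)\sigma_a.$$
It is transverse along $a=0$: for $0<t<1$ by Lemma 7.2(c), and for $t=0,1$ by hypothesis. As before, a generic small $a$ gives a transverse family with all zeros in $M^\circ$. Its zero set is the required cobordism. ∎

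Equivalences of oriented objects are required to preserve orientations. Sections 3–6 respect this requirement. Triplings inherit orientations, and $P_T$ is oriented from $B_T$. Both twisted embeddings then preserve orientations, because the square commutes.

**Theorem 7.4 (full choice-independence).** *Item (8) of Theorem 0.1 holds.*

*Proof.* By Theorem 7.3, the cobordism class of the solution set is unchanged when charts are shrunk or dropped. It does not depend on the sets $N_\alpha$, since two choices can be compared with their union.

Let $\mathcal G^1$ and $\mathcal G^2$ be equivalent. Take the level-1 joins $\mathcal A^i*\mathcal P$ and the common refinement $\mathcal G_P$ from the proof of Theorem 6.1. Represent each join by Proposition 4.6, with small charts.

Dropping the charts of $\mathcal P$ leaves a shrinking of $\mathcal G^i$. Dropping those of $\mathcal A^i$ leaves a shrinking of $\mathcal G_P$. So $\mathcal G^1$, $\mathcal G_P$ and $\mathcal G^2$ have the same cobordism class. By item (7), this applies to any two sets of choices made from equivalent oriented Kuranishi structures. ∎

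This completes the proof of Theorem 0.1.

### 8. Subtleties in the statement

**(A) Item (3) requires a chart-refinement.** In [Y1], the level-1 embedding is asserted to exist between shrinkings with the original index set. This can fail even when no level-1 structure is prescribed.

**Counterexample 8.1.** Let $X=S^1$, with two indices $\beta<\alpha$. Let $\tilde C_\alpha$ have base $S^1\times\mathbb R^2$, with coordinates $(y,z)$ on the second factor. Give it the trivial bundle $\langle e_1,e_2,e_3\rangle$ and the section $ye_2+ze_3$. Consider these subcharts:

| Chart | Base | Bundle |
|---|---|---|
| $C_\alpha$ | $z=0$ | $\langle e_1,\ e_2\rangle$ |
| $\tilde C_\beta$ | $z=0$ | $\langle e_1+ye_3,\ e_2\rangle$ |
| $C_\beta$ | $y=z=0$ | $\langle e_1\rangle$ |

All four inclusions satisfy the tangent bundle condition, and they form a concerted Kuranishi embedding. Suppose it became level-1 after a shrinking, which by definition keeps the two charts overlapping.

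The two composites around the square would give one line bundle $F$ near a point of $S^1$, equal to $\langle e_1\rangle$ along $S^1$. Over $\{z=0\}$, one composite places $F$ in the bundle of $C_\alpha$, and the other places it in the bundle of $\tilde C_\beta$. For $y\ne0$ these bundles meet in $\langle e_2\rangle$. This contradicts continuity at $y=0$.

**(B) Index maps.** Definition 1.4 lets the domain and target of an embedding be chart-refined by different index maps. The definition in [Y1] asks for equal maps, but the proof of item (4) there uses different ones. This is unavoidable. Suppose $X$ is connected and needs both of two charts, whose dimensions are ordered oppositely in the domain and the target. Then no chart-refinement with a single index map is concerted.

**(C) Strong open neighborhoods.** The printed definition asks for $U_\alpha\cap\hat W=W_{\alpha\beta}$. That would make $U_{\alpha\beta}$ closed in $U_\alpha$, which is impossible when a connected $X$ needs both of two charts. Condition (T2) is the property drawn in the accompanying figure of [Y1].

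**(D) Exactness.** The definition of level-1 in [Y1] does not include exactness, although the fiber product section needs it. The structures used to form fiber products here are exact. Prescribed structures need not be.

**(E) The level-1 square.** The level-1 structure on the fiber product is chosen by Proposition 4.5. The two projections cannot in general serve as its retractions onto the factors. When $H^i_T=H^i_{T'}$ for both $i$, they would force the retraction $P_{T'}\to P_T$ to be the identity. Also, the two routes in Step 4 of Theorem 5.1 cut out different tubes in the fiber product charts. They therefore end in two shrinkings of one level-1 good coordinate system, and the square commutes on their intersection.

**(F) The form of the charts.** Charts, including those of common refinements, are orbifold charts. This is allowed in [Y1, Remark 1.3], is used there for fiber products, and is the convention of [FOOO2]. Item (1) only restricts the given charts and coordinate changes, so it preserves a global quotient form. The condition on corners in Definition 1.1 is implicit in [Y1], since tubular neighborhoods do not exist without it.

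## References

[FO] K. Fukaya and K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999), 933–1048.

[FOOO1] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Shrinking good coordinate systems associated to Kuranishi structures*, arXiv:1405.1755.

[FOOO2] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Kuranishi structure, pseudo-holomorphic curve, and virtual fundamental chain*, Parts 1 and 2, arXiv:1503.07631 and arXiv:1704.01848.

[HWZ] H. Hofer, K. Wysocki and E. Zehnder, *A general Fredholm theory III: Fredholm functors and polyfolds*, Geom. Topol. 13 (2009), 2279–2387.

[J] D. Joyce, *Kuranishi spaces as a 2-category*, arXiv:1510.07444.

[M] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012), 475–506.

[MW1] D. McDuff and K. Wehrheim, *The topology of Kuranishi atlases*, arXiv:1508.01844.

[MW2] D. McDuff and K. Wehrheim, *The fundamental class of smooth Kuranishi atlases with trivial isotropy*, arXiv:1508.01560.

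[X] G. Xu, *Reduced Gromov–Witten invariants without ghost bubble censorship*, arXiv:2604.13209.

[Y1] D. Yang, *The polyfold–Kuranishi correspondence I: A choice-independent theory of Kuranishi structures*, arXiv:1402.7008.

[Y2] D. Yang, *Virtual harmony*, arXiv:1510.06849.
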